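\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Clifford's Theorem in rank 3]{A short proof of the refined Clifford Theorem for rank-3 Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vector bundle, maximal subbundle, Clifford's Theorem}
\subjclass[2020]{Primary: 14H60; Secondary: 14H51}

\begin{abstract}
Lange and Newstead bounded the number of sections of a semistable rank-3 bundle on a curve by means of its two degrees of stability. Their argument rests on a theorem of Cilleruelo and Sols in rank 2. We give a short proof that does not assume this theorem: the required rank-2 inequality follows from the base-point-free pencil trick and one dimension count. The proof is valid in every characteristic.
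\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field of any characteristic and, over it, a smooth irreducible projective curve $X$ of genus $g\geq 2$. For a vector bundle $E$ on $X$ of rank $n$ and degree $d$, and for $0<r<n$, write $m_r(E)$ for the largest degree of a rank-$r$ subbundle. The {\it degrees of stability} of $E$ are the integers
$$
s_r(E)=rd-n\,m_r(E),
$$
and semistability means that none of them is negative.

Clifford's Theorem states that $h^0(L)\leq\frac12\deg L+1$ for every line bundle $L$ with $0\leq\deg L\leq 2g-2$ (see \cite[Theorem IV.5.4]{H}; the non-special case is Riemann-Roch). It has an analogue for semistable bundles \cite[Theorem 2.1]{BGN}, which can be improved by taking the $s_r$ into account. In characteristic 0 this was done for rank 2 by Cilleruelo and Sols \cite[Theorem 0.2]{CS} and for rank 3 by Lange and Newstead \cite[Theorem 2.3]{LN}. The latter authors divide $E$ by a maximal line subbundle and apply \cite{CS} to the quotient, so the hard part of their proof lies in \cite{CS}. There the rank-2 inequality is part of a finer statement, whose additive constant depends on the vanishing of a Krawtchouk polynomial. We know of no other earlier proof of the rank-3 theorem. The purpose of this note is to give an elementary one which includes the hard part.

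Section 2 treats rank 2. The key observation is that it suffices to consider a twist $G$ of the given bundle which maximizes $h^0(G)-\frac12\deg G$, and that such a twist of least degree has no line subbundle with two independent sections. For such a bundle the inequality follows by looking at the sections with the greatest number of zeros. These exist by definition, so no enumerative calculation is needed to produce them. In section 3 we deduce the full theorem of Lange and Newstead (Theorem 3.1). Since section 2 makes no semistability assumption, the three subcases of their main estimate can be handled together.

The reduction in section 3, by a maximal line subbundle and duality, is taken from \cite{LN}. The pencil trick is Castelnuovo's, and incidence loci in symmetric products are classical (see \cite[Chapters III and VIII]{ACGH}). To bound a complete family of subbundles we evaluate it at one point. This is a form of the rigidity lemma \cite[\S4]{Mum}, and such bounds are familiar for maximal subbundles from the work of Maruyama \cite{Mar} and of Mukai and Sakai \cite{MS}. Our contribution is the reduction to an extremal twist and its combination with these tools.

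\section{An upper bound for $h^0(F)$ for $F$ of rank 2}

For a bundle $E$ of any rank $n$ put
$$
e(E)=h^0(E)-\tfrac12\deg E,\qquad E^\dagger=E^*\otimes\omega_X .
$$
Tensoring by a line bundle does not change the $s_r$. Moreover
\begin{equation}
e(E^\dagger)=e(E),\qquad s_r(E^\dagger)=s_{n-r}(E), \tag{2.1}
\end{equation}
the first by Riemann-Roch and Serre duality, the second by taking annihilators of subbundles.

A non-zero section $\sigma$ of $E$ with divisor of zeros $D$ lies in a unique line subbundle $L_\sigma\simeq\cO_X(D)$. Hence $\deg D\leq m_1(E)$, and in particular $h^0(E)=0$ if $m_1(E)<0$. We write $E(x)$ for the fibre of $E$ at $x$, and $\PP$ always denotes a space of lines.

\medskip
{\bf Lemma 2.1}: {\it Let $F$ be a bundle of rank $2$ with $m_1(F)\geq0$. If $h^0(L)\leq1$ for every line subbundle $L$ of $F$, then}
$$
h^0(F)\leq m_1(F)+2 .
$$

{\it Proof}: We may assume $h^0(F)>0$. Let $j\leq m_1(F)$ be the greatest number of zeros, counted with multiplicity, of a non-zero section of $F$. Let $P=\PP(H^0(F))$, let $X_j$ be the $j$-th symmetric product of $X$ (a point if $j=0$), and consider the non-empty locus
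$$
Z=\{([\sigma],D)\in P\times X_j \;:\; \sigma|_D=0\}.
$$
The spaces $H^0(F|_D)$ form a vector bundle of rank $2j$ on $X_j$. So $Z$ is a closed subscheme of $P\times X_j$ defined locally by $2j$ equations, and
\begin{equation}
\dim Z\geq (h^0(F)-1+j)-2j=h^0(F)-1-j. \tag{2.2}
\end{equation}
It is therefore enough to prove that $\dim Z\leq1$.

If $([\sigma],D)\in Z$, then $D$ is the whole divisor of zeros of $\sigma$, because $j$ is maximal. This has two consequences. First, distinct points of $Z$ give distinct subbundles $L_\sigma$: by hypothesis $L_\sigma$ determines $[\sigma]$, which in turn determines $D$. Secondly, if $\cD\subset Z\times X$ is the pullback of the universal divisor, the tautological map $\cO_P(-1)\to F(-\cD)$ on $Z\times X$ vanishes nowhere. It thus defines a morphism
$$
\varphi:Z\times X\lra\PP(F),\qquad ([\sigma],D,x)\longmapsto L_\sigma(x).
$$

Suppose $\dim Z\geq2$ and fix $p\in X$. The morphism $\varphi(\,\cdot\,,p)$ from $Z$ to $\PP(F(p))\simeq\PP^1$ is then constant on some irreducible projective curve $C\subset Z$. Let $H$ be an ample line bundle on $\PP(F)$. The degree of $\varphi^*H$ on $C\times\{x\}$ is independent of $x$ and is zero for $x=p$. Hence $\varphi$ is constant on every $C\times\{x\}$. This says that all points of $C$ give the same subbundle $L_\sigma$, a contradiction. \hfill$\square$

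\medskip
We can now prove the rank-2 inequality. For semistable bundles in characteristic 0 the statement is contained in \cite[Theorem 0.2]{CS}.

\medskip
{\bf Proposition 2.2}: {\it Let $F$ be any bundle of rank $2$ and put $s=s_1(F)$. If $s\leq\deg F\leq 4g-4-s$, then}
$$
h^0(F)\leq\frac{\deg F-s}{2}+2=m_1(F)+2 .
$$

{\it Proof}: Let $\cT$ be the set of twists $G$ of $F$ by line bundles such that
$$
s\leq\deg G\leq 4g-4-s .
$$
For $G\in\cT$ we have $m_1(G)=\frac12(\deg G-s)\geq0$. No non-zero section of $G$ vanishes at $m_1(G)+1$ given points, so $h^0(G)\leq 2m_1(G)+2$. Thus $e$ takes only finitely many values on $\cT$. Among the members of $\cT$ for which $e$ is largest, choose $G$ of least degree.

As the rank is 2, the bundle $G^\dagger\simeq G\otimes(\det G)^{-1}\otimes\omega_X$ is again a twist of $F$. Its degree is $4g-4-\deg G$, so it belongs to $\cT$. By (2.1) and the choice of $G$,
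\begin{equation}
\deg G\leq 2g-2. \tag{2.3}
\end{equation}

Suppose that a line subbundle of $G$ has two independent sections. They generate an invertible subsheaf $A\subset G$ with
$$
0<2\deg A\leq 2m_1(G)=\deg G-s .
$$
Together with (2.3) this gives
$$
s\leq\deg(G\otimes A^{-1})<\deg G<\deg(G\otimes A)\leq 2\deg G-s\leq 4g-4-s .
$$
So both twists lie in $\cT$, and the choice of $G$ implies
$$
e(G\otimes A^{-1})<e(G),\qquad e(G\otimes A)\leq e(G).
$$
But tensoring $0\to A^{-1}\to\cO_X^{\oplus2}\to A\to0$ by $G$ and taking sections yields $2h^0(G)\leq h^0(G\otimes A^{-1})+h^0(G\otimes A)$, that is,
$$
2e(G)\leq e(G\otimes A^{-1})+e(G\otimes A).
$$
This contradiction shows that Lemma 2.1 applies to $G$. Hence
$$
e(F)\leq e(G)\leq m_1(G)+2-\tfrac12\deg G=2-\tfrac s2,
$$
which is the assertion. \hfill$\square$

\medskip
{\bf Corollary 2.3}: {\it Every bundle $F$ of rank $2$ satisfies}
$$
h^0(F)\leq\max\bigl(0,\;m_1(F)+2,\;\deg F+2-2g\bigr).
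$$

{\it Proof}: Put $s=s_1(F)$. If $\deg F<s$, then $m_1(F)<0$ and $h^0(F)=0$. If $\deg F>4g-4-s$, the same argument gives $h^0(F^\dagger)=0$, so $h^0(F)=\deg F+2-2g$. In the remaining range use Proposition 2.2. \hfill$\square$

\medskip
{\bf Remark 2.4}: If $F$ has only finitely many line subbundles of maximal degree, the bound in Proposition 2.2 can be lowered by 1. Indeed, equality for $F$ forces $h^0(G)=m_1(G)+2$. Then (2.2), applied to $G$, gives $j=m_1(G)$ and $\dim Z=1$, and the points of $Z$ provide infinitely many maximal line subbundles of $G$, hence of $F$. A different sufficient condition for this improvement, the non-vanishing of a Krawtchouk polynomial, is given in \cite{CS}. We do not reprove that criterion, and the theorem below does not need it.

\section{Upper bounds for $h^0(E)$ for semistable $E$ of rank 3}

From now on $E$ has rank 3 and degree $d$, and $s_r$ stands for $s_r(E)$. Square brackets denote the integer part.

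\medskip
{\bf Theorem 3.1} (Lange--Newstead): {\it Suppose that $E$ is semistable.}
\begin{enumerate}
\item[(i)] {\it For $\max(s_1,s_2-s_1)\leq d\leq 6g-6-\max(s_2,s_1-s_2)$ one has}
$$
h^0(E)\leq\left[\frac d2-\frac16\max(2s_2-s_1,\,2s_1-s_2)\right]+3 .
$$
\item[(ii)] {\it For $s_1\leq d<s_2-s_1$ one has}
$$
h^0(E)\leq\left[\frac{d-s_1}2\right]+1 .
$$
\item[(iii)] {\it For $6g-6-(s_1-s_2)<d\leq 6g-6-s_2$ one has}
$$
h^0(E)\leq\left[\frac{d-s_2}2\right]+1 .
$$
\end{enumerate}

This is the whole of \cite[Theorem 2.3]{LN}. The alternatives (a), (b), (c) listed there are obtained by evaluating the two maxima in the hypothesis of (i) for $\frac{s_1}2\leq s_2\leq2s_1$, for $s_2>2s_1$ and for $s_2<\frac{s_1}2$ respectively.

\medskip
{\it Proof}: Write $d=a+b+c$, where $a=m_1(E)$ and $a+b=m_2(E)$. Explicitly,
$$
a=\frac{d-s_1}3,\qquad b=\frac{d+s_1-s_2}3,\qquad c=\frac{d+s_2}3 .
$$
Semistability gives $a\leq c$. Choose a line subbundle $L\subset E$ of degree $a$ and put $F=E/L$. The inverse image in $E$ of a line subbundle of $F$ has rank 2, hence degree at most $a+b$. Therefore
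\begin{equation}
m_1(F)\leq b,\qquad \deg F=b+c,\qquad h^0(E)\leq h^0(L)+h^0(F). \tag{3.1}
\end{equation}

{\it Proof of} (i): The hypothesis gives $b\geq0$ and $0\leq a\leq c\leq 2g-2$. So $h^0(L)\leq\frac a2+1$ by Clifford's Theorem, and $h^0(F)\leq b+2$ by (3.1) and Corollary 2.3. Adding these, we find
$$
e(E)\leq\frac a2+b+3-\frac d2=3-\frac{2s_2-s_1}{6}.
$$
Replacing $E$ by $E^\dagger$ exchanges $s_1$ with $s_2$ and $d$ with $6g-6-d$. This preserves semistability, the hypothesis of (i) and, by (2.1), the value of $e$. Hence also $e(E)\leq3-\frac16(2s_1-s_2)$. Since $h^0(E)$ is an integer, (i) follows.

{\it Proof of} (ii): Here $b<0\leq a$. By (3.1) we have $h^0(F)=0$, and so
$$
h^0(E)\leq h^0(L)\leq a+1\leq\frac{d-s_1}{2}+1 .
$$

{\it Proof of} (iii): The bundle $E^\dagger$ satisfies the hypothesis of (ii), so $e(E)=e(E^\dagger)\leq1-\frac{s_2}2$. \hfill$\square$

\medskip
{\bf Remark 3.2}: The estimate in terms of $s_1(F)$ in \cite[Proposition 2.1]{LN} follows in the same way. In the notation above, its hypotheses are that $E$ is semistable, $a\geq0$, $b\leq c$ and $s_1(F)\leq\deg F\leq4g-4-s_1(F)$. By (3.1) we have $s_1(F)\geq c-b\geq0$, so $2a\leq\deg F\leq4g-4$. Clifford's Theorem and Proposition 2.2 now give
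$$
h^0(E)\leq\frac a2+1+\frac{d-a-s_1(F)}2+2=\frac{d-s_1(F)}2+3 .
$$

\end{document}
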